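\documentclass{amsart}
\usepackage{amssymb}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\F{{\mathbb F}}
\def\P{{\mathbb P}}
\def\A{{\mathbf A}}
\def\Sym{{\mathbf S}}
\def\Gal{\mathrm{Gal}}
\def\Pic{\mathrm{Pic}}
\def\End{\mathrm{End}}
\def\Aut{\mathrm{Aut}}
\def\Sp{\mathrm{Sp}}
\def\fchar{\mathrm{char}}
\def\la{\langle}
\def\ra{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title[Del Pezzo surfaces and jacobians: an elementary proof]
{An elementary proof of Zarhin's theorem on Del Pezzo surfaces of
degree $2$ and their jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Notations and Statements}

In \cite{ZarhinDP} Zarhin proved that the plane quartic attached to
seven points with Galois group $\Sym_7$ or $\A_7$ has a jacobian with
endomorphism ring $\Z$. After the Galois module of points of order $2$
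has been identified, his proof has three stages. First, this module is
{\sl very simple}, by an argument of Clifford type; together with
Albert's classification, this shows that the jacobian either has
endomorphism ring $\Z$ or is supersingular
\cite{ZarhinMRL,ZarhinTexel}. Second, a structure theorem
\cite[Th.~3.3]{ZarhinBSMF} attaches to a supersingular jacobian an
absolutely irreducible symplectic representation of degree $6$ of a
perfect central extension of $\A_7$. Third, the Schur multiplier of
$\A_7$ and the character tables of $\A_7$ and $2.\A_7$ \cite{Atlas}
rule out such a representation.

In this note all three stages are replaced by one computation in linear
algebra. We square a $2$-adic lift of the permutation $(12)(34)$ and
multiply together four conjugates of the result. This produces a Galois
automorphism of the form $1+2c$, where $c$ modulo $2$ has rank $2$ and
square zero. The binomial formula shows that, modulo $2$, every
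endomorphism commutes with $c$ and its conjugates, and this forces it
to be a scalar modulo $2$. The argument is the same in all
characteristics $\ne 2$, so there is no supersingular case. It uses no
structure theory of algebras, no central extensions and no characters.

The closest earlier argument known to us is due to Yelton
\cite[\S 3.1]{Yelton}, who squares lifts of transpositions and adds up
conjugates; see also Brumer and Kramer \cite[\S 2]{BK}. By an analysis
modulo $4$, $8$ and $16$, Yelton shows that for $g\ge 2$ a closed
subgroup of $\Sp_{2g}(\Z_2)$ with reduction $\Sym_{2g+1}$ is open. He
remarks \cite[\S 1.2]{Yelton} that his method does not seem to adapt
easily to alternating groups. We do not prove openness; one element
with square zero is enough for our purpose. Other borrowed ideas are
credited where they occur.

Throughout, $K$ is a perfect field with $\fchar(K)\ne 2$, $K_a$ is an
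algebraic closure of $K$, and $\Gal(K)=\Aut(K_a/K)$. For an abelian
variety $X$ over $K$, we denote by $\End(X)$ its ring of
$K_a$-endomorphisms and by $X_2$ the $2$-torsion subgroup of $X(K_a)$.

If $B$ is a set of odd cardinality $n$, its subsets of even cardinality
form an $\F_2$-vector space $Q_B$ of dimension $n-1$, with symmetric
difference as addition. This space is spanned by the {\sl pairs}, that
is, the $2$-element subsets. Permutations of $B$ act on it linearly.

Now let $B\subset\P^2(K_a)$ be a $\Gal(K)$-stable set of seven points
in {\sl general position}: no three are collinear and no six lie on a
conic. Let $G_B\subset\Sym_7$ be the permutation group induced by
$\Gal(K)$ on $B$. The blow-up $V(B)$ of $\P^2$ along $B$ is a Del Pezzo
surface of degree $2$ over $K$. Classically
(\cite[pp.~67--68]{Demazure}, \cite[Ch.~IX]{DO}), its anticanonical
linear system defines a finite $K$-morphism of degree $2$
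$$\pi:V(B)\to\P^2,$$
branched along a smooth quartic $C_B$. The jacobian $J(B)$ of $C_B$ is
an abelian threefold over $K$.

The following lemma is known (\cite[Ch.~IX]{DO},
\cite[Lemmas 1.1 and 4.1]{ZarhinDP}). We include a short proof.

\begin{lem}\label{points}
If $G_B$ contains $\A_7$, then $J(B)_2\cong Q_B$ as
$\Gal(K)$-modules.
\end{lem}

Here is the result to be proved.

\begin{thm}[Zarhin {\cite[Th.~1.2]{ZarhinDP}}]\label{endo}
Let $B\subset\P^2(K_a)$ be a $\Gal(K)$-stable set of seven points in
general position, with $G_B=\Sym_7$ or $\A_7$. Then $\End(J(B))=\Z$.
\end{thm}

The new ingredient is a statement about $2$-adic matrices.

\begin{lem}\label{key}
Let $B$ be a set of odd cardinality $n\ge 7$. Let $T$ be a free
$\Z_2$-module of rank $n-1$ with an identification $T/2T=Q_B$, and let
$e:T\times T\to\Z_2$ be an alternating bilinear form that is non-zero
modulo $2$. Let $\Gamma\subset\Aut(T)$ be a group that preserves $e$
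and whose image in $\Aut(Q_B)$ contains $\A_n$. Suppose that
$\varphi\in\End(T)$ commutes with some positive power of each element
of $\Gamma$. Then $\varphi$ acts on $Q_B$ as a scalar.
\end{lem}

It has the following consequence, which together with Lemma
\ref{points} gives the theorem.

\begin{cor}\label{general}
Let $X$ be an abelian variety over $K$ and let $B$ be a set of odd
cardinality $n\ge 7$. Suppose that $X_2$ can be identified with $Q_B$
in such a way that the image of $\Gal(K)$ in $\Aut(Q_B)$ contains
$\A_n$. Then $\End(X)=\Z$.
\end{cor}

\section{Proofs}

\begin{proof}[Proof of Lemma \ref{points}]
We shorten the argument of \cite[\S 4]{ZarhinDP} by working on $V(B)$,
where the exceptional curves $E_b$ ($b\in B$) are disjoint.

Let $\iota$ be the covering involution of $\pi$ and let $C\subset V(B)$
be the ramification curve. Then $\iota$ fixes $C$ pointwise,
$\pi^*C_B=2C$, and $\pi$ identifies $C$ with $C_B$ over $K$. Let
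$H\in\Pic(C)$ be the class of a line section. Since $E_b$ has
anticanonical degree $1$, the divisor $\pi_*E_b$ is a line. Hence
$2C\cdot E_b=4$, and $E_b$ cuts out on $C$ an effective divisor $D_b$
of degree $2$. Restricting the equality $\pi^*\pi_*E_b=E_b+\iota^*E_b$
to $C$, we get $2[D_b]=H$. Therefore
$$r:Q_B\to J(B)_2,\qquad
r(x)=\sum_{b\in x}[D_b]-\frac{\#x}{2}\,H$$
is a group homomorphism. It commutes with $\Gal(K)$, because
$\sigma(D_b)=D_{\sigma(b)}$ for all $\sigma\in\Gal(K)$.

The image of a pair $\{b,b'\}$ is $[D_b]-[D_{b'}]$. This is not zero:
the supports of $D_b$ and $D_{b'}$ are disjoint, so a function with
divisor $D_b-D_{b'}$ would have degree $2$, whereas a smooth plane
quartic is not hyperelliptic.

Suppose that $0\ne x\in\ker(r)$. As $x$ is a non-empty proper subset of
$B$, it is moved by some $3$-cycle $s\in G_B$. Then $x+sx\in\ker(r)$ is
a non-empty even subset of the support of $s$, that is, a pair. This is
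impossible, so $r$ is injective. Both groups have order $2^6$, so $r$
is an isomorphism.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
Let $B=\{1,\dots,n\}$ and write $ij$ for the pair $\{i,j\}$. The
reduction $\la\ ,\ \ra$ of $e$ modulo $2$ is alternating and
$\A_n$-invariant. By $3$-transitivity, $\la ij,ik\ra$ has the same
value for all distinct $i,j,k$. Hence
$\la ij,kl\ra=\la ij,ik\ra+\la ij,il\ra=0$ for disjoint pairs. Since
the form is non-zero, the common value is $1$, and so
$$\la x,y\ra=\#(x\cap y) \bmod 2 \qquad (x,y\in Q_B).$$
This form is non-degenerate: if $x\ne 0$, then $\la x,ij\ra=1$ for
$i\in x$, $j\notin x$.

Put
$$M=\{\tilde a \bmod 2\mid \tilde a\in\End(T),\
1+2\tilde a\in\Gamma\}\subset\End(Q_B).$$
Multiplying and conjugating in $\Gamma$, we see that $M$ is closed
under addition and under conjugation by $\A_n$. Since $1+2\tilde a$
preserves $e$, every $a\in M$ satisfies $\la ax,y\ra=\la x,ay\ra$.

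\smallskip
Step 1. {\sl There are $a\in M$ and disjoint pairs $u,v$ with
$\la au,v\ra=1$.}

Choose $\gamma\in\Gamma$ that reduces to the permutation $g=(12)(34)$.
Write $\gamma^2=1+2\tilde a$, and let $a\in M$ be the reduction of
$\tilde a$. For $\xi\in T$ we have
$$e(\gamma\xi,\xi)=e(\gamma^2\xi,\gamma\xi)
=-e(\gamma\xi,\xi)+2e(\tilde a\xi,\gamma\xi),$$
so $e(\tilde a\xi,\gamma\xi)=e(\gamma\xi,\xi)$. Taking for $\xi$ a lift
of the pair $15$, we obtain
$$\la a(15),25\ra=\la 25,15\ra=1.$$
Next let $\eta\in T$ lift the pair $56$. Since $g$ fixes $56$, we have
$\gamma\eta=\eta+2\zeta$ with $\zeta\in T$. Applying $\gamma$ again
gives $\tilde a\eta=\zeta+\gamma\zeta$. Thus $a(56)=z+gz$ for some
$z\in Q_B$. Since $g$ also fixes $57$,
$$\la a(56),57\ra=\la z,57\ra+\la gz,57\ra=0.$$
Finally, $16=15+56$ and $27=25+57$, so
$$\la a(16),25\ra+\la a(56),27\ra=\la a(15),25\ra+\la a(56),57\ra=1.$$
We may therefore take $(u,v)=(16,25)$ or $(56,27)$.

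\smallskip
Step 2. {\sl There is $c\in M$ with $c^2=0$ whose image is a plane
$P=\{0,u,y,u+y\}$, where $y\ne 0$ is disjoint from $u$.}

Take three points of $B$ outside $u\cup v$. The three pairs that they
form have sum zero, so one of them, say $w$, satisfies
$\la av,w\ra=0$.

The transposition of the two points of a pair $t$ acts on $Q_B$ as
$1+N_t$, where $N_t(x)=\la x,t\ra t$. We have $N_tN_{t'}=0$ for all
$t,t'\in\{u,v,w\}$. So, with $p=N_u+N_v$ and $q=N_u+N_w$, the four
operators $1$, $1+p$, $1+q$, $1+p+q$ lie in $\A_n$, and each is its own
inverse. The sum of the corresponding four conjugates of $a$ is
$$c=pap+qaq+(p+q)a(p+q)=paq+qap
=\sum_{\substack{t,t'\in\{u,v,w\}\\ t\ne t'}}N_t\,a\,N_{t'},$$
and it lies in $M$. Here $N_taN_{t'}(x)=\la at',t\ra\la x,t'\ra t$, and
the coefficient $\la at',t\ra$ is symmetric in $t,t'$. Using
$\la au,v\ra=1$ and $\la av,w\ra=0$, we find
$$c(x)=\la x,y\ra u+\la x,u\ra y,\qquad\text{where } y=v+\la au,w\ra w.$$
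The vectors $u,y$ are linearly independent and the form is
non-degenerate, so the image of $c$ is their span $P$. Since
$c(u)=c(y)=0$, we have $c^2=0$.

\smallskip
Step 3. {\sl The reduction $\bar\varphi$ of $\varphi$ commutes with
every $d\in M$ such that $d^2=0$.}

This is a variant of the computation behind the Minkowski--Serre lemma
(compare \cite{Silverberg}). Choose $\delta=1+2\tilde d\in\Gamma$ with
$\tilde d$ reducing to $d$, and $m\ge 1$ such that $\varphi$ commutes
with $\delta^m$. Then $\varphi$ commutes with
$$\frac{\delta^m-1}{2m}
=\tilde d+\sum_{k=2}^m\binom{m-1}{k-1}\frac{2^{k-1}}{k}\,\tilde d^{\,k}.$$
All the numbers $2^{k-1}/k$ lie in $\Z_2$, and $d^k=0$ for $k\ge 2$.
So this operator lies in $\End(T)$ and reduces to $d$.

\smallskip
Step 4. {\sl The operator $\bar\varphi$ is a scalar.}

For every $h\in\A_n$, Step 3 shows that $\bar\varphi$ commutes with
$hch^{-1}$, and hence preserves its image $hP$. The set $B\setminus u$
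has odd cardinality, so $y$ is a non-empty proper subset of it. Choose
a $3$-cycle $s$ supported in $B\setminus u$ that moves $y$. Then
$su=u$. Also $sy\notin P$, because $y$ is the only non-zero element of
$P$ disjoint from $u$. Thus $P\cap sP=\F_2u$, and $\bar\varphi$
preserves $hP\cap hsP=\F_2\,hu$ for all $h\in\A_n$. In other words,
every pair is an eigenvector of $\bar\varphi$. The relations
$ij+jk=ik$ show that all pairs have the same eigenvalue, and the pairs
span $Q_B$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{general}]
We need only the following basic facts about abelian varieties in
characteristic $\ne 2$ (\cite[\S\S 18--20]{MumfordAV}, \cite{Milne}).
\begin{itemize}
\item[(a)] The Tate module $T=T_2(X)$ is a free $\Z_2$-module of rank
$2\dim(X)$, and $T/2T=X_2$. A polarization of $X$ over $K$ defines a
non-degenerate alternating form $e:T\times T\to\Z_2$, which $\Gal(K)$
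multiplies by the cyclotomic character.
\item[(b)] The group $\End(X)$ is free abelian of finite rank. Each
endomorphism is defined over a finite Galois extension of $K$. An
endomorphism that kills $X_2$ lies in $2\End(X)$.
\end{itemize}

After dividing $e$ by a power of $2$, we may assume that it is non-zero
modulo $2$. Let $\Gamma$ consist of those automorphisms of $T$ that
come from $\Gal(K)$ and preserve $e$. By (a), it contains the images of
all commutators in $\Gal(K)$. Since $\A_n$ is its own commutator
subgroup, the image of $\Gamma$ in $\Aut(Q_B)$ contains $\A_n$.

If $\varphi\in\End(X)$ is defined over a Galois extension of degree
$m$, then it commutes on $T$ with the $m$th power of every element of
$\Gamma$. By Lemma \ref{key}, either $\varphi$ or $\varphi-1$ kills
$X_2$. We now conclude as in \cite[\S 3]{ZarhinMRL}. By (b),
$\End(X)=\Z+2\End(X)$, so $\End(X)$ has rank $1$. It is thus a subring
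of $\Q$ that is finitely generated as a group, and so it equals $\Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{endo}]
By Lemma \ref{points}, Corollary \ref{general} applies to $X=J(B)$ with
$n=7$.
\end{proof}

\section{Hyperelliptic jacobians}

The same argument reproves, in all degrees $n\ge 7$ at once, Zarhin's
theorem on hyperelliptic curves (see \cite[Th.~7.1]{ZarhinBSMF} and the
references given there).

\begin{cor}
Let $f(x)\in K[x]$ be a separable polynomial of degree $n\ge 7$ with
Galois group $\Sym_n$ or $\A_n$, and let $X$ be the jacobian of the
curve $y^2=f(x)$. Then $\End(X)=\Z$.
\end{cor}

\begin{proof}
If $n$ is even, we adjoin one root of $f$ to $K$ and send it to
infinity, as in \cite[\S 2]{ZarhinMRL}. This replaces $f$ by a
polynomial of degree $n-1\ge 7$ with Galois group $\Sym_{n-1}$ or
$\A_{n-1}$. So we may assume that $n$ is odd. Then the Galois module
$X_2$ is isomorphic to $Q_B$, where $B$ is the set of roots of $f$
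\cite[Ch.~IIIa, \S 2]{MumfordTheta}, and Corollary \ref{general}
applies.
\end{proof}

The bound $n\ge 7$ in Lemma \ref{key} and Corollary \ref{general}
cannot be lowered to $5$. Indeed, the polynomial $x^5-zx^3+1$ has
Galois group $\A_5$ over $\overline{\F}_3(z)$, and hence over the
perfect closure of this field, while the jacobian of $y^2=x^5-zx^3+1$
is supersingular \cite[\S 6]{ZarhinBSMF}.

\end{document}
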